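\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
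\newcommand{\hX}{\hat{X}}
\newcommand{\hu}{\hat{u}}
\newcommand{\hv}{\hat{v}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title[Sharp error expansions for the cubature method]{Cubature method for BSDEs: sharp error expansions without the UFG condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the error of the cubature scheme for Markovian BSDEs with smooth coefficients and a Lipschitz terminal condition, on the grids $t_i=1-(1-i/n)^\gamma$, $\gamma\ge1$. No ellipticity, H\"ormander or UFG condition is assumed, and a symmetric formula of degree three yields expansions of any order when $\gamma$ is large. The remainder is $O(n^{-\gamma/2})$ if $\gamma$ is an odd integer and $O(n^{-\gamma})$ otherwise, with an extra logarithm at even integers. Both exponents are optimal. For linear problems, a formula of degree $m$ reaches its full order $(m-1)/2$ for every $\gamma>1$ that is not a ratio of odd integers, where the classical theory requires $\gamma>m-1$.
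\end{abstract}

\maketitle

\section{Introduction}

Given an $\R^r$-valued Brownian motion $W$, consider the forward-backward system
\begin{align}
X_t&=x_0+\int_0^t\bar b(s,X_s)\,\ud s+\int_0^t\sigma(s,X_s)\circ\ud W_s,\label{fwd}\\
Y_t&=g(X_1)+\int_t^1f(s,X_s,Y_s,Z_s)\,\ud s-\int_t^1Z_s\,\ud W_s,\label{bwd}
\end{align}
where $(X,Y,Z)$ takes values in $\R^d\times\R\times\R^r$. The horizon is normalised to one, which is no restriction. Put
\[
V_0=\partial_t+\bar b\cdot\nabla,\qquad V_j=\sigma_{\cdot j}\cdot\nabla,\qquad V=(V_1,\dots,V_r),\qquad L=V_0+\tfrac12\sum_{j=1}^rV_j^2 .
\]
Then $Y_t=u(t,X_t)$, where $u$ is the viscosity solution of
\begin{equation}\label{pde}
Lu+f(\cdot,u,Vu)=0,\qquad u(1,\cdot)=g .
\end{equation}

The Euler scheme for \eqref{bwd} goes back to \cite{BT,Zh}. Crisan and Manolarakis \cite{CM12,CM14} proposed to compute its conditional expectations by the cubature on Wiener space of Lyons and Victoir \cite{LV}. When $g$ is only Lipschitz, the analysis of this method rests on two conditions due to Kusuoka \cite{K03,K04}. The first is the UFG condition: the iterated brackets of the vector fields generate a finitely generated $C_b^\infty$-module. It provides bounds on the derivatives of $u$, see \cite{CD}. The second is that the time steps decrease fast enough: on the grid \eqref{grid} below, a formula of degree $m$ is known to have order $(m-1)/2$ when $\gamma>m-1$.

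The closest earlier work is that of Chassagneux and Garcia Trillos \cite{CGT}. Under both conditions they identified the leading term of the error, in the spirit of Talay and Tubaro \cite{TT}, in order to justify Richardson--Romberg extrapolation. Expansions of the time discretisation error of BSDEs are given in \cite{GL,XZ}. Random walk schemes on uniform grids are studied in \cite{BGGL} for rough data and in \cite{Tan} for smooth solutions.

In this work we remove the first condition, relax the second, obtain expansions of arbitrary order, and find the exact exponent of the remainder for every $\gamma\ge1$.

\subsection{Main assumptions}

The following is in force throughout.

\begin{Assumption}\label{H}
The functions $\bar b$, $\sigma$ and $f$, defined for all $t\in\R$, are smooth and bounded together with all their derivatives. The function $g$ is Lipschitz continuous.
\end{Assumption}

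There is no non-degeneracy or bracket condition. On the other hand, we ask for derivatives of all orders, whereas \cite{CGT} asks for finitely many.

\subsection{Forward scheme}

A word $\beta=(\beta_1,\dots,\beta_l)$ in the letters $0,\dots,r$ has length $|\beta|=l$ and weight $\|\beta\|=l+\#\{i:\beta_i=0\}$. For a continuous path $\omega:[0,1]\to\R^r$ of bounded variation starting at $0$, we set $\omega^0(t)=t$ and
\[
I^\beta(\omega)=\int_{0<s_1<\dots<s_l<1}\ud\omega^{\beta_1}(s_1)\cdots\ud\omega^{\beta_l}(s_l).
\]
A cubature formula of degree $m$ is a random path $\omega$ taking finitely many values such that, for $\|\beta\|\le m$, $I^\beta(\omega)$ has the same mean as the corresponding Stratonovich integral of $W$. It is symmetric if $-\omega$ and $\omega$ have the same law. We fix a symmetric formula of odd degree $m\ge3$ and write $\mu=(m+1)/2$.

For $\gamma\ge1$, let
\begin{equation}\label{grid}
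t_i=1-(1-i/n)^\gamma,\qquad h_i=t_{i+1}-t_i .
\end{equation}
The process $\hX^{t_i,x}$ starts from $x$ at time $t_i$ and solves \eqref{fwd} with $\ud W$ replaced, on each interval $[t_l,t_{l+1}]$, by $\sqrt{h_l}\,\ud\omega_l((t-t_l)/h_l)$. Here the $\omega_l$ are independent copies of $\omega$.

\subsection{Backward scheme}

As in \cite{CM12,CGT}, set $\hu_n=g$ and
\begin{equation}\label{scheme}
\begin{aligned}
\hv_i(x)&=h_i^{-1/2}\,\E\big[\hu_{i+1}(\hX^{t_i,x}_{t_{i+1}})\,\omega_i(1)\big],\\
\hu_i(x)&=\E\big[\hu_{i+1}(\hX^{t_i,x}_{t_{i+1}})\big]+h_if(t_i,x,\hu_i(x),\hv_i(x)).
\end{aligned}
\end{equation}
Whenever we use this scheme, $n$ is so large that $h_i|\partial_yf|\le1/2$ and $\sqrt{h_i}\,|\partial_zf|\,|\omega(1)|\le1$.

\subsection{Main results}

Constants may depend on $\bar b$, $\sigma$, $f$, $|g|_{\Lip}$, the cubature formula, $\gamma$ and the exponents in the statements. They never depend on $n$, $i$ or $x$. Define
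\[
\gamma^*=\inf\big\{\tfrac12q\gamma:\ q\text{ and }q\gamma\text{ are odd positive integers}\big\}.
\]
If $\gamma$ is a ratio of odd integers, $\gamma^*$ is half its numerator in lowest terms. Otherwise $\gamma^*=\infty$.

\subsubsection{Error expansion}

We begin with the linear case.

\begin{Theorem}[Forward error expansion]\label{thF}
Let $0<\kappa<\min(\mu\gamma,\gamma^*)$. There are functions $p_j$, independent of $n$, with $|p_j(t,x)|\le C(1-t)^{1/2-j/\gamma}$ and such that, for all $i<n$,
\[
\Big|\E g(\hX_1^{t_i,x})-\E g(X_1^{t_i,x})-\sum_{\mu-1\le j<\kappa}n^{-j}p_j(t_i,x)\Big|\le Cn^{-\kappa}(1-t_i)^{1/2-\kappa/\gamma}.
\]
\end{Theorem}

In particular, if $\gamma>1$ is not a ratio of odd integers, the error at time $0$ is $n^{-(m-1)/2}p_{\mu-1}(0,x)+O(n^{-(m+1)/2})$. The single choice $\gamma=2$ thus suits formulas of every degree.

Our main result treats a general driver.

\begin{Theorem}[Backward error expansion]\label{thB}
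There are functions $u_j$, independent of $n$, with $|u_j(t,x)|\le C(1-t)^{1/2-j/\gamma}$ and such that the following holds for all $i<n$.
\begin{enumerate}[i.]
\item If $\gamma$ is not an odd integer,
\[
\Big|\hu_i(x)-u(t_i,x)-\sum_{1\le j<\gamma}n^{-j}u_j(t_i,x)\Big|\le Cn^{-\gamma}\Big((1-t_i)^{-1/2}+\mathbf 1_{\{\gamma\in2\mathbb N\}}\log n\Big).
\]
\item If $\gamma$ is an odd integer,
\[
\Big|\hu_i(x)-u(t_i,x)-\sum_{1\le j<\gamma/2}n^{-j}u_j(t_i,x)\Big|\le Cn^{-\gamma/2}.
\]
\end{enumerate}
\end{Theorem}

The coefficients $p_j$ and $u_j$ are determined by the linear equations \eqref{pj} and \eqref{wj}.

\subsubsection{Optimality and extrapolation}

Neither exponent in Theorem \ref{thB} can be improved.

\begin{Theorem}[Optimality]\label{thO}
Let $d=r=1$, $\bar b=0$, $\sigma=1$, and $\omega(t)=\pm t$ with equal probabilities.
\begin{enumerate}[i.]
\item Let $\gamma$ be an odd integer and $f=0$. The supremum over $|g|_{\Lip}\le1$ of the remainder in Theorem \ref{thB}, at $i=0$ and $x=0$, is at least $cn^{-\gamma/2}$ for large $n$. Moreover, there is a Lipschitz $g$ such that $\hu_0(0)$ is not a polynomial in $1/n$ up to $O(n^{-\kappa})$, for any $\kappa>\gamma/2$.
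\item Let $\gamma\ge1$ and $f=z^4/(1+z^4)$. There is no integer $J$ and no choice of continuous functions $c_0[g],\dots,c_J[g]$ for which
\[
\sup_{|g|_{\Lip}\le1}\Big\|\hu_0-\sum_{j\le J}n^{-j}c_j[g]\Big\|_\infty=o(n^{-\gamma}).
\]
\end{enumerate}
\end{Theorem}

We do not know whether the logarithm at even integers is needed.

\begin{Remark}\rm
Theorem 1.4 in the arXiv version of \cite{CGT} states a first order expansion with remainder $O(n^{-2})$, under UFG and for $\gamma>m-1$. Theorem \ref{thB} gives this expansion without UFG and for every $m$: uniformly in $i$ if $\gamma\ge4$, and away from the terminal time if $\gamma>2$, $\gamma\ne3$. By Theorem \ref{thO} it is false for $m=\gamma=3$, even at time $0$. That case must therefore be excluded from the statement in \cite{CGT}.
\end{Remark}

Writing $\hu^{(n)}$ for the scheme with $n$ steps, we obtain at once methods of arbitrary order from a formula of degree three.

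\begin{Corollary}
Let $\gamma>1$ be a non-integer and $J=\lceil\gamma\rceil$. Let $c_0,\dots,c_{J-1}$ solve $\sum_lc_l2^{-lj}=\mathbf 1_{\{j=0\}}$ for $0\le j<J$. Then $\|\sum_lc_l\hu_0^{(2^ln)}-u(0,\cdot)\|_\infty\le Cn^{-\gamma}$.
\end{Corollary}

The proofs rest on two facts. First, adding a very small elliptic noise makes any system satisfy UFG uniformly at small scales, and for Lipschitz data this noise can be removed afterwards. That long brackets are negligible at small scales is a classical idea, see \cite{RS}. Second, a cubature tree with unequal steps smooths at scales far below its step size, unless the increments resonate. Resonances also govern Edgeworth expansions of sums of integer-valued variables \cite{DoH}.

Section \ref{secF} proves Theorem \ref{thF}, Section \ref{secB} proves Theorem \ref{thB}, and Section \ref{secO} proves Theorem \ref{thO}. The two facts just mentioned are established in Appendices \ref{appA} and \ref{appB}.

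\section{Convergence analysis for the forward process}\label{secF}

\subsection{Notation}

We write $\tau=1-t$ and $V^\beta=V_{\beta_1}\cdots V_{\beta_l}$. The constants in a bound on a derivative, including those appearing as exponents, may depend on that derivative. Constants in a conclusion depend only on those in the hypotheses.

\subsubsection{Mollified data}

For $0<\eta\le1$, let $g^\eta$ be the convolution of $g$ with a standard mollifier at scale $\eta$. Then
\begin{equation}\label{geta}
|\partial^\alpha g^\eta|\le C\eta^{1-|\alpha|}\quad(|\alpha|\ge1),\qquad |g^\eta-g^{\eta'}|\le C\eta\quad(\eta'\le\eta).
\end{equation}
In Sections \ref{secF} and \ref{secB} we work with $g^\eta$, usually dropping the index, and prove estimates that are uniform in $\eta$. The theorems follow by letting $\eta\to0$. Indeed, $u^\eta$ converges by stability of BSDEs, the scheme converges for fixed $n$, and the coefficients converge by (S2) below. The $p_j$ and $u_j$ of the introduction are these limits.

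\subsubsection{Spaces of functions}

\begin{Definition}
Let $a\in\R$. A family $(\phi^\eta)_{0<\eta\le1}$ of smooth functions on $[0,1)\times\R^d$ belongs to $\cS^a$ if
\begin{itemize}
\item[(S1)] $|\partial_t^l\partial_x^\alpha\phi^\eta|\le C\eta^{-C}\tau^{a-l}$ for all $l$ and $\alpha$;
\item[(S2)] $|\phi^\eta-\phi^{\eta'}|\le C\eta^\theta\tau^{-C}$ for some $\theta>0$ and all $\eta'\le\eta$;
\item[(S3)] $|V^\beta\phi^\eta|\le C\tau^{a-\|\beta\|/2}$ for all $\beta$.
\end{itemize}
\end{Definition}

We shall use Landau's inequality along the flows of $V_0,\dots,V_r$, iterated $|\beta|$ times. Suppose that on $[t,t+s]\times\R^d$ we have $|\phi|\le\Lambda_0$ and $s^{\|\beta'\|/2}|V^{\beta'}\phi|\le\Lambda_1$ for $1\le|\beta'|\le|\beta|+1$, where $\Lambda_0\le\Lambda_1$. Then, on the same set,
\begin{equation}\label{landau}
s^{\|\beta\|/2}|V^\beta\phi|\le C\Lambda_0^c\Lambda_1^{1-c},\qquad c=2^{-|\beta|}.
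\end{equation}
Applied to differences, \eqref{landau} shows that $V^\beta$ maps $\cS^a$ to $\cS^{a-\|\beta\|/2}$. It is also clear that $\tau^a\in\cS^a$, that $\cS^a\cS^b\subset\cS^{a+b}$, and that $\cS^a\subset\cS^b$ if $b\le a$.

\subsection{Regularity}

The next two propositions are proved in Appendix \ref{appA}. Under UFG, the bound \eqref{ubound} is due to Crisan and Delarue \cite{CD}.

\begin{Proposition}\label{prU}
Let $(g^\eta)$ be any family satisfying \eqref{geta}. The solution $u^\eta$ of \eqref{pde} with data $g^\eta$ is smooth on $[0,1]\times\R^d$. Each of its derivatives of order at least one is bounded by $C\eta^{-C}$, and $|u^\eta-u^{\eta'}|\le C\eta$ for $\eta'\le\eta$. Moreover,
\begin{equation}\label{ubound}
|V^\beta u^\eta|\le C\tau^{(1-\|\beta\|)/2},\qquad\beta\ne\emptyset .
\end{equation}
The same holds for a terminal time $T\in[1,2]$, with $\tau=T-t$, uniformly in $T$.
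\end{Proposition}

By \eqref{landau} and the chain rule, it follows that $V^\beta u\in\cS^{(1-\|\beta\|)/2}$ for $\beta\ne\emptyset$, and that $F(\cdot,u,Vu)\in\cS^0$ for every $F\in C_b^\infty$.

\begin{Proposition}\label{prL}
Let $\mathsf b\in(\cS^0)^r$ and $\mathsf c\in\cS^0$, and consider the equation
\begin{equation}\label{lin}
Lw+\mathsf b\cdot Vw+\mathsf c\,w+F=0 .
\end{equation}
\begin{enumerate}[i.]
\item If $a>0$ and $F$ satisfies {\rm(S1)} with exponent $a-1$, exactly one solution satisfies {\rm(S1)} with exponent $a$. If $F\in\cS^{a-1}$, this solution belongs to $\cS^a$.
\item Let $a\in\R$ and $F\in\cS^{a-1}$. A solution that satisfies {\rm(S1)} with exponent $a$, {\rm(S2)} and $|w|\le C\tau^a$ belongs to $\cS^a$.
\end{enumerate}
\end{Proposition}

\subsection{Forward error expansion}

It is convenient to count steps from the terminal time and to let $n$ be real. For $0<\tau\le1$ and an integer $k\ge1$, put $n=k\tau^{-1/\gamma}$ and $\tau_l=(l/n)^\gamma$. Step $l$ goes from time $1-\tau_l$ to time $1-\tau_{l-1}$. We denote by $Q^{\tau,k}g(x)$ the mean of $g(\hX_1)$ when $\hX$ starts from $x$ at time $1-\tau$ and performs steps $k,k-1,\dots,1$.

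\subsubsection{One-step expansion}

For one step of length $h$, let
\[
Q_h\phi(t,x)=\E\big[\phi(t+h,\hX^{t,x}_{t+h})\big],\qquad D_h\phi(t,x)=h^{-1/2}\,\E\big[\phi(t+h,\hX^{t,x}_{t+h})\,\omega(1)\big].
\]
Taylor's formula along the cubature path \cite{LV} reads, for any $N\ge0$,
\begin{equation}\label{taylor}
\phi(t+h,\hX^{t,x}_{t+h})=\sum_{\|\beta\|\le N}h^{\|\beta\|/2}I^\beta(\omega)V^\beta\phi(t,x)+O\Big(\sum_{N<\|\beta\|\le N+2}h^{\|\beta\|/2}\sup|V^\beta\phi|\Big),
\end{equation}
the supremum being over $[t,t+h]\times\R^d$. Since $I^\beta(-\omega)=(-1)^{\|\beta\|}I^\beta(\omega)$, symmetry leaves only integer powers of $h$ in the expansions of $Q_h$ and $D_h$. The coefficients of $h^q$ are respectively
\[
A_q=\sum_{\|\beta\|=2q}\E[I^\beta(\omega)]V^\beta,\qquad B_q=\sum_{\|\beta\|=2q+1}\E[\omega(1)I^\beta(\omega)]V^\beta .
\]
The cubature property gives $B_0=V$, and $A_q=L^q/q!$ for $q<\mu$.

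Step $k$ has length $h=\tau(1-(1-1/k)^\gamma)\le\gamma\tau/k$, and $1/k=n^{-1}\tau^{-1/\gamma}$. We therefore write $(1-(1-y)^\gamma)^q=\sum_{j\ge q}c_{q,j}y^j$ and set
\[
\cA_j=\sum_{q\le j}c_{q,j}\tau^{q-j/\gamma}A_{q+1},\qquad\cB_j=\sum_{q\le j}c_{q,j}\tau^{q-j/\gamma}B_q .
\]
Then $\cA_0=L$ and $\cB_0=V$. The operator $\cA_j$ maps $\cS^a$ to $\cS^{a-1-j/\gamma}$, and each component of $\cB_j$ maps $\cS^a$ to $\cS^{a-1/2-j/\gamma}$.

\begin{Lemma}\label{leOne}
Let $\phi$ satisfy {\rm(S3)} for non-empty words, and let $J\ge0$. At step $k\ge2$,
\begin{align*}
\Big|h^{-1}(Q_h\phi-\phi)-\sum_{j<J}n^{-j}\cA_j\phi\Big|&\le C\tau^{a-1}k^{-J},\\
\Big|D_h\phi-\sum_{j<J}n^{-j}\cB_j\phi\Big|&\le C\tau^{a-1/2}k^{-J}.
\end{align*}
If $L\phi=0$, then $\cA_j\phi$ involves only words of weight at least $2\mu$, and the first bound needs {\rm(S3)} only for such words.
\end{Lemma}

\begin{proof}
During step $k\ge2$ the time to maturity stays in $[2^{-\gamma}\tau,\tau]$. Thus $h^{\|\beta\|/2}\sup|V^\beta\phi|\le C\tau^ak^{-\|\beta\|/2}$. Apply \eqref{taylor} with $N=2J+2\mu+1$, and expand each $h^q$ in powers of $1/k$ up to $O(\tau^qk^{-J})$. For the last claim, note that $A_q\phi=0$ for $1\le q<\mu$.
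\end{proof}

Let $p_0(t,x)=\E g(X_1^{t,x})$. For $1\le j<\mu\gamma$ we define $p_j$ by
\begin{equation}\label{pj}
Lp_j+\sum_{l=1}^j\cA_lp_{j-l}=0,\qquad p_j(1,\cdot)=0 .
\end{equation}
Since $\cA_lp_0$ contains only terms with $q\ge\mu-1$, it satisfies (S1) with exponent $\mu-1-l/\gamma$. By induction and Proposition \ref{prL}.i, $p_j$ is well defined and satisfies (S1) with exponent $\mu-j/\gamma$. Also $p_j=0$ for $1\le j<\mu-1$. At this stage we have no bound on $p_j$ that is uniform in $\eta$.

\subsubsection{Expansion for regular data}

\begin{Lemma}\label{leReg}
Let $0<\rho\le1$, and let $(\psi^\eta)$ be smooth solutions of $L\psi=0$ on $[0,1]\times\R^d$. Suppose that each derivative of order at least one is bounded by $C\eta^{-C}$, that $|\psi^\eta-\psi^{\eta'}|\le C\eta$ for $\eta'\le\eta$, and that
\[
|V^\beta\psi^\eta|\le C(\tau+\rho^2)^{(1-\|\beta\|)/2},\qquad\beta\ne\emptyset .
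\]
Define $\psi_j$ from $\psi_0=\psi$ as in \eqref{pj}. If $0<\kappa<\mu\gamma$ and $\tau k^{-\gamma}\le C\rho^2$, then
\[
\Big\|Q^{\tau,k}[\psi(1,\cdot)]-\sum_{j<\kappa}n^{-j}\psi_j(1-\tau,\cdot)\Big\|_\infty\le C\rho^{1-2\mu}\tau^\mu k^{-\kappa}.
\]
\end{Lemma}

\begin{proof}
For $\|\beta\|\ge2\mu$, we have $\rho^{2\mu-1}V^\beta\psi\in\cS^{\mu-\|\beta\|/2}$ uniformly in $\rho$. By induction and Proposition \ref{prL}.i, $\rho^{2\mu-1}\psi_j\in\cS^{\mu-j/\gamma}$ for $j\ge1$, again uniformly.

Let $\Psi=\sum_{j<\kappa}n^{-j}\psi_j$. By Lemma \ref{leOne} and \eqref{pj}, at step $l\ge2$,
\[
|Q_h\Psi-\Psi|\le C\rho^{1-2\mu}\tau_l^\mu\,l^{-\kappa-1}.
\]
This also holds at step $1$. There $h=\tau_1\le C\rho^2$, so \eqref{taylor} with $N=m$ gives $|Q_h\psi-\psi|\le C\rho^{1-2\mu}\tau_1^\mu$, and each $n^{-j}\psi_j(1-\tau_1,\cdot)$ with $j\ge1$ obeys the same bound. Since $Q_h$ contracts the supremum norm, the error is at most the sum of these bounds. Finally,
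$\sum_{l\le k}\tau_l^\mu l^{-\kappa-1}=\tau^\mu k^{-\mu\gamma}\sum_{l\le k}l^{\mu\gamma-\kappa-1}\le C\tau^\mu k^{-\kappa}$.
\end{proof}

\subsubsection{Global expansion: proof of Theorem \ref{thF}}

We split $g$ into a regular part and an oscillating part. Let $\Phi_\lambda$ be the flow of $\dot x=\bar b(t,x)$ from time $1$ to time $1+\lambda$. For an integer $M\ge1$, set
\[
K_\lambda g(x)=\E\, g\big(\Phi_\lambda^{-1}(X^{1,x}_{1+\lambda})\big),\qquad\Pi_\rho g=\sum_{l=0}^M(-1)^l\binom Ml K_{l\rho^2}g .
\]
The next result, proved in Appendix \ref{appB}, says that the tree almost annihilates the oscillating part $\Pi_\rho g$.

\begin{Proposition}\label{prS}
Let $0<B<\gamma^*$ and $\eps>0$. There are $M$ and $C$ such that, whenever $M\rho^2\le\tau k^{-\eps}$,
\[
\|Q^{\tau,k}\Pi_\rho g\|_\infty\le C|g|_{\Lip}\sqrt\tau\,k^{-B}.
\]
\end{Proposition}

The splitting will depend on $k$. An elementary lemma removes this dependence.

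\begin{Lemma}\label{leV}
Let $\kappa>0$ be a non-integer, $J=\lceil\kappa\rceil$, and $|a_k|\le1$ for $k\ge1$. Suppose that for each $K\in\{1,2,4,\dots\}$ there is a polynomial $\pi_K$ of degree less than $J$ with $|a_k-\pi_K(1/k)|\le K^{-\kappa}$ for $K\le k\le2^JK$. Then there is a polynomial $\pi$ of degree less than $J$, with coefficients bounded by $C$, such that $|a_k-\pi(1/k)|\le Ck^{-\kappa}$ for all $k$.
\end{Lemma}

\begin{proof}
The polynomial $\pi_{2K}-\pi_K$ is $O(K^{-\kappa})$ at the points $2^{-l}/K$, $1\le l\le J$. Inverting a fixed Vandermonde matrix, we see that its coefficient of degree $j$ is $O(K^{j-\kappa})$. Likewise, $\pi_1$ has bounded coefficients. Hence $\pi_K$ converges to some $\pi$, and the coefficient of degree $j$ of $\pi-\pi_K$ is $O(K^{j-\kappa})$.
\end{proof}

Theorem \ref{thF} is contained in the following statement, because $\sqrt\tau\,k^{-\kappa}=n^{-\kappa}\tau^{1/2-\kappa/\gamma}$.

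\begin{Proposition}\label{prF}
Let $0<\kappa<\min(\mu\gamma,\gamma^*)$. Then $p_j\in\cS^{1/2-j/\gamma}$ for $1\le j<\kappa$, and for all $\tau$ and $k$,
\begin{equation}\label{linexp}
\Big\|Q^{\tau,k}g-\sum_{j<\kappa}n^{-j}p_j(1-\tau,\cdot)\Big\|_\infty\le C\sqrt\tau\,k^{-\kappa}.
\end{equation}
\end{Proposition}

\begin{proof}
Increasing $\kappa$ slightly, we may assume that it is not an integer. Let $J=\lceil\kappa\rceil$, choose $\kappa<\kappa'<\min(J,\mu\gamma,\gamma^*)$, and put $\eps=(\kappa'-\kappa)/\mu$. Take $M$ from Proposition \ref{prS} with $B=\kappa$. Given $K$, let $\rho^2=\tau(2^JK)^{-\eps}/M$ and
\[
\psi(t,x)=\sum_{l=1}^M(-1)^{l+1}\binom Ml\,\E\, g\big(\Phi_{l\rho^2}^{-1}(X^{t,x}_{1+l\rho^2})\big).
\]
Then $g=\Pi_\rho g+\psi(1,\cdot)$. The families $g^\eta\circ\Phi^{-1}_{l\rho^2}$ satisfy \eqref{geta}. By Proposition \ref{prU} with $f=0$ and $T=1+l\rho^2$, the function $\psi$ satisfies the hypotheses of Lemma \ref{leReg}. That lemma, with exponent $\kappa'$, and Proposition \ref{prS} give, for $K\le k\le2^JK$,
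\[
\Big\|Q^{\tau,k}g-\sum_{j<J}k^{-j}\tau^{j/\gamma}\psi_j(1-\tau,\cdot)\Big\|_\infty\le C\sqrt\tau\,K^{-\kappa}+C\rho^{1-2\mu}\tau^\mu K^{-\kappa'}\le C\sqrt\tau\,K^{-\kappa}.
\]
Also $|Q^{\tau,k}g-g|\le C\sqrt\tau$, by Lemma \ref{leSig} with $N=0$. For fixed $\tau$ and $x$, we can thus apply Lemma \ref{leV} to $(Q^{\tau,k}g(x)-g(x))/(C\sqrt\tau)$. We obtain an expansion of $Q^{\tau,k}g(x)$ in powers of $1/k$, with remainder $C\sqrt\tau\,k^{-\kappa}$, whose non-constant coefficients are bounded by $C\sqrt\tau$.

To identify the coefficients, fix $\eta$ and apply Lemma \ref{leReg} to the constant family $p_0^\eta$ with $\rho=1$. This gives \eqref{linexp} with a constant depending on $\eta$. By uniqueness of asymptotic expansions, the coefficients above are $\tau^{j/\gamma}p_j(1-\tau,x)$. This proves \eqref{linexp} and $|p_j|\le C\tau^{1/2-j/\gamma}$ for $j\ge1$, uniformly in $\eta$.

Now subtract the expansions for $\eta$ and $\eta'\le\eta$, and evaluate at $k=2^lK$, $0\le l<J$. This yields $\tau^{j/\gamma}|p_j^\eta-p_j^{\eta'}|\le CK^j(\eta+K^{-\kappa})$. Taking $K=\lceil\eta^{-1/\kappa}\rceil$ proves (S2). Since (S1) is already known, induction on $j$ and Proposition \ref{prL}.ii give $p_j\in\cS^{1/2-j/\gamma}$.
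\end{proof}

\section{Study of the backward approximation}\label{secB}

Let $J=\lceil\min(\gamma,\gamma^*)\rceil$. Thus $J=(\gamma+1)/2$ if $\gamma$ is an odd integer, and $J=\lceil\gamma\rceil$ otherwise. Proposition \ref{prF} shows that $p_j\in\cS^{1/2-j/\gamma}$ for $1\le j<J$. We look for the coefficients in the form $u_j=p_j+w_j$, where $w_j$ is smaller than $p_j$ by a factor $\sqrt\tau$.

\subsection{One step analysis}

Set $u_0=u$ and $w_0=u-p_0$. Then $w_0$ vanishes at time $1$ and solves $Lw_0+f(\cdot,u,Vu)=0$, so $w_0\in\cS^1$ by Proposition \ref{prL}.i.

Let $z_j=\sum_{l\le j}\cB_lu_{j-l}$, and let $f_j$ be the coefficient of $\lambda^j$ in the Taylor series of $f(\cdot,\sum_l\lambda^lu_l,\sum_l\lambda^lz_l)$. For $j<J$ we require
\begin{equation}\label{wj}
\sum_{l=0}^j\cA_lw_{j-l}+f_j=0,\qquad w_j(1,\cdot)=0 .
\end{equation}
This holds for $j=0$. Let $j\ge1$, and suppose that $w_l\in\cS^{1-l/\gamma}$ for $l<j$. Then $u_l$ and the components of $z_l$ lie in $\cS^{-l/\gamma}$ for $1\le l<j$. Hence \eqref{wj} is an equation of the form \eqref{lin} for $w_j$, with $\mathsf b=\partial_zf(\cdot,u,Vu)$, $\mathsf c=\partial_yf(\cdot,u,Vu)$ and a known source in $\cS^{-j/\gamma}$. Since $j<\gamma$, Proposition \ref{prL}.i provides a solution $w_j\in\cS^{1-j/\gamma}$. In particular $u_j\in\cS^{1/2-j/\gamma}$. For instance, when $J\ge2$,
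\[
Lu_1+\mathsf b\cdot Vu_1+\mathsf c\,u_1+\gamma\tau^{1-1/\gamma}(A_2u+\mathsf b\cdot B_1u)=0 .
\]

Put $\mathbf p=\sum_{j<J}n^{-j}p_j$, $\mathbf w=\sum_{j<J}n^{-j}w_j$ and $\mathbf u=\mathbf p+\mathbf w$.

\begin{Lemma}[Consistency]\label{leC}
At step $k\ge2$,
\[
|Q_h\mathbf w-\mathbf w+hf(\cdot,\mathbf u,D_h\mathbf u)|\le Chk^{-J},\qquad|Q_h\mathbf p-\mathbf p|\le Ch\tau^{-1/2}k^{-J}.
\]
\end{Lemma}

\begin{proof}
Recall that $n^{-j}\tau^{-j/\gamma}=k^{-j}$. Lemma \ref{leOne}, applied to the term of index $j$ with $J-j$ in place of $J$, gives
\[
h^{-1}(Q_h\mathbf w-\mathbf w)=\sum_{j<J}n^{-j}\sum_{l\le j}\cA_lw_{j-l}+O(k^{-J}),\qquad D_h\mathbf u=\sum_{j<J}n^{-j}z_j+O(k^{-J}).
\]
For $j\ge1$, both $n^{-j}u_j$ and $n^{-j}z_j$ are $O(k^{-j})$. Taylor's formula then gives $f(\cdot,\mathbf u,D_h\mathbf u)=\sum_{j<J}n^{-j}f_j+O(k^{-J})$, and the first bound follows from \eqref{wj}. The second follows in the same way from \eqref{pj}.
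\end{proof}

For a sequence $(\phi_i)$, we write $Q_h\phi_{i+1}$ and $D_h\phi_{i+1}$ for the operators of the step $[t_i,t_{i+1}]$ applied to $\phi_{i+1}$.

\begin{Lemma}[Stability]\label{leSt}
If $\phi_n=g$ and $\mathsf r_i=\phi_i-Q_h\phi_{i+1}-h_if(t_i,\cdot,\phi_i,D_h\phi_{i+1})$, then $\|\phi_i-\hu_i\|_\infty\le C\sum_{l\ge i}\|\mathsf r_l\|_\infty$.
\end{Lemma}

\begin{proof}
Let $e_i=\phi_i-\hu_i$. There are averages $\mathsf b_i(x)$ of $\partial_zf$ and $\mathsf c_i(x)$ of $\partial_yf$ such that
\[
(1-h_i\mathsf c_i(x))\,e_i(x)=\E\Big[\big(1+\sqrt{h_i}\,\mathsf b_i(x)\cdot\omega_i(1)\big)\,e_{i+1}(\hX^{t_i,x}_{t_{i+1}})\Big]+\mathsf r_i(x).
\]
The weight in the expectation is non-negative and has mean one. Hence $\|e_i\|_\infty\le(1+Ch_i)(\|e_{i+1}\|_\infty+\|\mathsf r_i\|_\infty)$, and we iterate.
\end{proof}

\subsection{Error expansion: proof of Theorem \ref{thB}}

Write $k=n-i$ and $\tau=1-t_i=(k/n)^\gamma$. Recall that $h_i\le\gamma n^{-\gamma}k^{\gamma-1}$.

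\medskip\noindent\emph{Odd integers.} Take $\phi_i=\mathbf u(t_i,\cdot)$ for $i<n$. By Lemma \ref{leC}, for $k\ge2$,
\[
|\mathsf r_i|\le Ch_i\tau^{-1/2}k^{-J}\le Cn^{-\gamma/2}k^{-3/2}.
\]
For $k=1$, the quantities $u(t_{n-1},\cdot)-g$, $Q_hg-g$ and $n^{-j}u_j(t_{n-1},\cdot)$, $j\ge1$, are all $O(n^{-\gamma/2})$. Thus the same bound holds, and Lemma \ref{leSt} proves assertion ii.

\medskip\noindent\emph{Other values.} Now $\gamma>1$ and $\gamma^*\ge3\gamma/2$. We can therefore choose $\kappa$ with
\[
\gamma+\tfrac12<\kappa<\min(\mu\gamma,\gamma^*).
\]
We replace $\mathbf p$ by the exact output of the linear scheme. For $i<n$, let
\[
\phi_i=Q^{\tau,k}g+\mathbf w(t_i,\cdot)=\mathbf u(t_i,\cdot)+R_i,\qquad R_i=Q^{\tau,k}g-\mathbf p(t_i,\cdot).
\]
By Proposition \ref{prF}, $R_i=\sum_{J\le j<\kappa}n^{-j}p_j(t_i,\cdot)+O(\sqrt\tau\,k^{-\kappa})$. In particular,
\begin{equation}\label{Rbound}
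|R_i|\le C\sqrt\tau\,k^{-\gamma}=Cn^{-\gamma}\tau^{-1/2}.
\end{equation}
To estimate $D_hR_{i+1}$ for $k\ge2$, we use Lemma \ref{leOne} for the terms $p_j$, and the bound $\|D_h\phi\|_\infty\le Ch^{-1/2}\|\phi\|_\infty$ for the rest. Since $\tau/h_i\le Ck$, we get
\[
|R_i|+|D_hR_{i+1}|\le C\big(k^{-J}+k^{1/2-\kappa}\big).
\]
The sequence $Q^{\tau,k}g$ solves the linear scheme exactly. The first bound of Lemma \ref{leC} and the Lipschitz continuity of $f$ therefore yield
\[
|\mathsf r_i|\le Cn^{-\gamma}k^{\gamma-1}\big(k^{-J}+k^{1/2-\kappa}\big).
\]
This is also true for $k=1$, where $|\mathsf r_i|\le|\mathbf w(t_{n-1},\cdot)|+h_{n-1}\|f\|_\infty\le Cn^{-\gamma}$. The sum of these bounds is $O(n^{-\gamma})$ if $J>\gamma$, and $O(n^{-\gamma}\log n)$ if $J=\gamma$. Lemma \ref{leSt} and \eqref{Rbound} prove assertion i.\qed

\section{Optimality: proof of Theorem \ref{thO}}\label{secO}

Both parts use the terminal conditions $g_\lambda(x)=\lambda^{-1}\cos\lambda x$.

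\subsection{Resonance at odd integers}

We have $\hX_1^{0,0}=n^{-\gamma/2}\sum_{l\le n}\pm a_l$, with independent signs and $a_l=\sqrt{l^\gamma-(l-1)^\gamma}$. Since $(\gamma-1)/2$ is an integer, the binomial series gives $\sqrt\gamma\,a_l=\pi_0(l)+O(1/l)$ for a polynomial $\pi_0$ with rational coefficients. Let $D$ be a common denominator of these coefficients, and put $\lambda_0=2\pi D\sqrt\gamma$.

Then $\cos(\lambda_0a_l)=1-O(l^{-2})$. None of these cosines vanishes, because $4D\sqrt\gamma\,a_l$ has an even square and so is not an odd integer. For $g=g_\lambda$ with $\lambda=\lambda_0n^{\gamma/2}$, it follows that
\[
|\hu_0(0)|=\lambda^{-1}\prod_{l\le n}|\cos(\lambda_0a_l)|\ge cn^{-\gamma/2}.
\]
On the other hand, $u=\lambda^{-1}e^{-\lambda^2\tau/2}\cos\lambda x$. By induction in \eqref{pj}, each $u_j=p_j$ is $u$ times a polynomial in $\lambda$ and in positive powers of $\tau$. These terms are exponentially small at time $0$, which proves the first claim.

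The remainder $\mathcal R_n(g)$ is a bounded linear functional on the Banach space of Lipschitz functions modulo constants, with norm at least $cn^{-\gamma/2}$. By the Banach--Steinhaus theorem, there is $g$ for which $n^{\gamma/2}(\log n)\mathcal R_n(g)$ is unbounded. If $\hu_0(0)$ were a polynomial in $1/n$ up to $O(n^{-\kappa})$ with $\kappa>\gamma/2$, its coefficients of degree less than $\gamma/2$ would be those of Theorem \ref{thB}. Then $\mathcal R_n(g)=O(n^{-\min(\kappa,(\gamma+1)/2)})$, a contradiction.

\subsection{The nonlinear barrier}

Let $g=g_\lambda$ with $\lambda\ge4$, and let $\langle\cdot\rangle$ denote the mean over a period. Note that $0\le f(z)\le z^2\min(1,z^2)$. Since $f(0)=0$, the linearisation in Lemma \ref{leSt} shows that $\hu_i(x)$ is a convex combination of values of $\hu_{i+1}$. Hence $|\hu_i|\le1/\lambda$ and, as $h_i\ge n^{-\gamma}$, also $|\hv_i|\le n^{\gamma/2}/\lambda$.

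For the binomial tree, $Q_h(\hu_{i+1}^2)=(Q_h\hu_{i+1})^2+h_i\hv_i^2$. Therefore
\[
\langle\hu_{i+1}^2\rangle-\langle\hu_i^2\rangle\ge h_i\langle\hv_i^2\rangle-2\lambda^{-1}h_i\langle f(\hv_i)\rangle\ge\tfrac12h_i\langle\hv_i^2\rangle,
\]
and $\sum_ih_i\langle\hv_i^2\rangle\le2\lambda^{-2}$. The quantity $\mathcal M(n,\lambda)=\lambda^2\langle\hu_0\rangle=\lambda^2\sum_ih_i\langle f(\hv_i)\rangle$ thus satisfies
\[
0\le\mathcal M(n,\lambda)\le2\min(1,n^\gamma\lambda^{-2}).
\]
If $\lambda=n^{\gamma/2}$, then $\hv_{n-1}(x)=-\sin(1)\sin\lambda x$, and the term $i=n-1$ alone gives $\mathcal M(n,n^{\gamma/2})\ge c>0$.

Suppose that the expansion in assertion ii exists, and let $\nu\to\infty$ along the factorials. There are polynomials $\pi_\nu$ of degree at most $J$ such that $\mathcal M(y\nu,\nu^{\gamma/2})=\pi_\nu(1/y)+o(1)$ for every rational $y>0$. They are bounded at $J+1$ points, so a subsequence converges to a polynomial $\pi_\infty$. It satisfies $0\le\pi_\infty(1/y)\le2\min(1,y^\gamma)$ for all rational $y>0$, which forces $\pi_\infty=0$. This contradicts $\pi_\infty(1)\ge c$.\qed

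\appendix

\section{Derivative bounds without the UFG condition}\label{appA}

We write the proofs for the terminal time $1$. They apply verbatim to any $T\in[1,2]$.

\subsection{Euclidean bounds}

For a smooth vector-valued function $U$ on $[t_0,1]\times\R^d$, bounded with bounded derivatives, let
\[
\cN(U)=\sup_{t\ge t_0,\,x}\Big\{|U(t,x)|+\Big(\E\int_t^1|VU|^2(s,X_s^{t,x})\,\ud s\Big)^{1/2}\Big\}.
\]
If $|LU|\le C(|U|+|VU|)+G$, then $L|U|^2\ge\frac12|VU|^2-C|U|^2-2|U|G$. It\^o's formula and Young's inequality give
\begin{equation}\label{energy}
\cN(U)\le C\Big(\|U(1,\cdot)\|_\infty+\sup_{t\ge t_0,\,x}\E\int_t^1G(s,X_s^{t,x})\,\ud s\Big).
\end{equation}
Observe that $[L,\partial_x^\alpha]$ is a combination, with $C_b^\infty$ coefficients, of operators $\partial_x^{\alpha'}$ and $V_j\partial_x^{\alpha'}$ with $1\le|\alpha'|\le|\alpha|$.

\smallskip\noindent\emph{The semilinear equation.} Let $U_q=(\partial_x^\alpha u^\eta)_{1\le|\alpha|\le q}$. Differentiating \eqref{pde}, we can apply \eqref{energy} to $U_1$ with a bounded $G$. For $q\ge2$ we can apply it to $U_q$ with
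\[
G=C(1+|U_{q-1}|)^q(1+|VU_{q-1}|)^2,
\]
because each term given by the chain rule has at most two factors $\partial_x^\alpha Vu$ with $|\alpha|=q-1$. Thus $|\nabla u^\eta|\le C$ and, by induction, $\cN(U_q)\le C\eta^{-C}$. Time derivatives are bounded through the equation. Applying \eqref{energy} to a difference gives $|u^\eta-u^{\eta'}|\le C\eta$.

These a priori bounds persist when $\delta\Delta$ is added to $L$, uniformly in $0<\delta\le1$. The equation for $u^\eta-g^\eta$ is then uniformly parabolic with $C_b^\infty$ data, and has a solution in $C_b^\infty$. Letting $\delta\to0$ gives a smooth solution of \eqref{pde}, which It\^o's formula identifies with the solution of the BSDE.

\smallskip\noindent\emph{The linear equation.} Let $a>0$ and let $F$ satisfy (S1) with exponent $a-1$. Apply \eqref{energy} to $U_q=(\partial_x^\alpha w)_{|\alpha|\le q}$, where $w$ solves \eqref{lin} with zero terminal value. We can take $G=C\eta^{-C}(|U_{q-1}|+|VU_{q-1}|+\tau^{a-1})$, with $U_{-1}=0$. By induction, $\cN(U_q)\le C\eta^{-C}(1-t_0)^a$, and the equation then gives (S1) with exponent $a$. To justify this, solve first with terminal time $1-\delta$, by vanishing viscosity as above, and let $\delta\to0$. Uniqueness follows from \eqref{energy}.

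Now let $F\in\cS^{a-1}$. Then \eqref{energy} gives $\cN(w)\le C(1-t_0)^a$, uniformly in $\eta$. Interpolating (S2) with the uniform bounds on the data, we find $\theta>0$ such that
\[
|F^\eta-F^{\eta'}|\le C\eta^\theta\tau^{a/2-1},\qquad|\mathsf b^\eta-\mathsf b^{\eta'}|+|\mathsf c^\eta-\mathsf c^{\eta'}|\le C\eta^\theta\tau^{-1/4}.
\]
By \eqref{energy} and the Cauchy--Schwarz inequality, $|w^\eta-w^{\eta'}|\le C\eta^\theta$. Thus $w$ satisfies the hypotheses of Proposition \ref{prL}.ii. It only remains to prove that assertion and \eqref{ubound}.

\subsection{An estimate at small scales}

We use the following theorem of Kusuoka \cite{K03}, which is also quoted in \cite{CLL}. Let $\sV_0,\sV_1,\dots$ be finitely many $C_b^\infty$ vector fields on a Euclidean space, and let $\sP_\lambda$ be the semigroup generated by $\sL=\sV_0+\frac12\sum_{j\ge1}\sV_j^2$. Put $\sV_{[j]}=\sV_j$, $\sV_{[\alpha j]}=[\sV_{[\alpha]},\sV_j]$ and
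\[
\cX=\{\sV_{[\alpha]}:\ \alpha\ne\emptyset,(0),\ \|\alpha\|\le N\}.
\]
Suppose that every $\sV_{[\alpha]}$ with $\alpha\ne\emptyset,(0)$ is a combination of elements of $\cX$ with $C_b^\infty$ coefficients; this is the UFG condition. Then, for elements of $\cX$ and $0<\lambda\le1$,
\begin{equation}\label{kus}
\|\sV_{[\alpha_1]}\cdots\sV_{[\alpha_l]}\sP_\lambda\phi\|_\infty\le C\lambda^{-(\|\alpha_1\|+\dots+\|\alpha_l\|)/2}\|\phi\|_\infty .
\end{equation}
This is stated for $\phi\in C_0^\infty$, and extends to $\phi\in C_b^\infty$ by cut-off.

\begin{Lemma}\label{leInt}
Let $0<s\le1$, and let $w$ be a smooth solution on $[t_0,t_0+s]\times\R^d$ of
\[
sLw+F(\cdot,w,\sqrt s\,Vw)=0,
\]
where $F=F(t,x,y,z)$ is smooth. Suppose that, for all $\alpha$, $\alpha'$ and $\beta$,
\begin{enumerate}[a)]
\item $|w|+|\nabla_{y,z}F|\le C$ and $s^{\|\beta\|/2}|V^\beta\partial_{y,z}^{\alpha'}F|\le C(1+|y|+|z|)$;
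\item $|\partial_x^\alpha w|\le Cs^{-C}$ and $|\partial_x^\alpha\partial_{y,z}^{\alpha'}F|\le Cs^{-C}(1+|y|+|z|)$.
\end{enumerate}
Then $s^{\|\beta\|/2}|V^\beta w(t_0,\cdot)|\le C$ for all $\beta$, with constants independent of $s$ and $t_0$.
\end{Lemma}

\begin{proof}
Fix $\beta$ and let $\ell=\|\beta\|$. Choose $N>\ell$ so large that $s^{N/2}$ absorbs the factors $s^{-C}$ in b) for $|\alpha|+|\alpha'|\le\ell+2$.

\emph{1. An auxiliary UFG system.} Let $\sV_0=sV_0$, $\sV_j=\sqrt s\,V_j$ for $1\le j\le r$, and $\sV_{r+i}=s^{N/2}\partial_{x_i}$ for $1\le i\le d$. Write $\sqrt s=\sin\vartheta$ and regard these as $C_b^\infty$ vector fields in the variables $(\vartheta,t,x)$. Apart from $\sV_0$, every $\sV_{[\alpha]}$ differentiates in $x$ only. If $\|\alpha\|>N$, or if $\alpha$ contains a letter larger than $r$, then $\sV_{[\alpha]}$ carries a factor $\sin^N\vartheta$. It is therefore a $C_b^\infty$ combination of the $\sV_{r+i}$. So UFG holds, and \eqref{kus} is valid uniformly in $s$ and $t$ for functions $\phi$ of $x$.

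\emph{2. Semigroup bounds.} On a time slice, let $|\phi|_q$ be the maximum of $\|\sW\phi\|_\infty$ over all products $\sW$ of at most $q$ elements of $\cX$. Let $|\phi|_q'=|\phi|_q+\max_{j\ge1,\sW}\|\sV_j\sW\phi\|_\infty$. We claim that, for some $\nu=\nu(q)$,
\begin{equation}\label{K12}
|\sP_\lambda\phi|'_q\le C\lambda^{-\nu}|\phi|_0,\qquad|\sP_\lambda\phi|_q'\le C\lambda^{-1/2}|\phi|_q .
\end{equation}
The first bound is \eqref{kus}. For the second, UFG shows that $[\sV_j,\sW]$, $j\ge0$, is a $C_b^\infty$ combination of products of at most $q$ elements of $\cX$. Since $[\sV_j^2,\sW]=2\sV_j[\sV_j,\sW]-[\sV_j,[\sV_j,\sW]]$, we get $\|[\sW,\sL]\phi\|_\infty\le C|\phi|_q'$. Now
\[
\sW\sP_\lambda\phi=\sP_\lambda\sW\phi+\int_0^\lambda\sP_{\lambda-\lambda'}[\sW,\sL]\sP_{\lambda'}\phi\,\ud\lambda' .
\]
Applying \eqref{kus} with a single field $\sV_j$ gives
\[
|\sP_\lambda\phi|_q'\le C\lambda^{-1/2}|\phi|_q+C\int_0^\lambda(\lambda-\lambda')^{-1/2}|\sP_{\lambda'}\phi|'_q\,\ud\lambda',
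\]
and the singular Gronwall lemma proves the claim.

\emph{3. Absorption.} This step is a standard iteration, as in \cite{Sim}. We have $\sL w+\tilde F=0$, where $\tilde F=F(\cdot,w,\sqrt s\,Vw)-\frac12s^N\Delta w$. Let $m_q(\theta)$ be the supremum of $|w(t,\cdot)|_q'$ over $t_0\le t\le t_0+\theta s$. It is finite by b). We prove by induction on $q\le\ell$ that $m_q(2^{-q-1})\le C$.

A product of at most $\ell$ elements of $\cX$ is either a combination of operators $s^{\|\beta'\|/2}V^{\beta'}$, or $s^{N/2}$ times an operator in $x$ of order at most $\ell$ with bounded coefficients. We use a) in the first case, and b) with the choice of $N$ in the second. The chain rule and the induction hypothesis then give $|\tilde F|_q\le C(1+|w|_q')$ for $t\le t_0+2^{-q}s$. By Duhamel's formula and \eqref{K12},
\[
m_q(\theta)\le C\delta^{-\nu}+C\sqrt\delta\,\big(1+m_q(\theta+\delta)\big),\qquad\theta+\delta\le2^{-q}.
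\]
Choose $\delta_0\le2^{-q-1}$ with $C\sqrt{\delta_0}\le2^{-\nu-1}$. Starting from $\theta=2^{-q-1}$, iterate this inequality with $\delta=2^{-l}\delta_0$, $l\ge1$. The resulting series converges, and $m_q(2^{-q-1})\le C$.

\emph{4. The letter $0$.} Consider products of factors $\sV_0$ and $\sV_{[\alpha]}$, with letters in $\{0,\dots,r\}$ and total weight at most $\ell$. We show that they are bounded when applied to $w$ at time $t_0$, by induction on the number of factors $\sV_0$. If there is none, this is step 3. Otherwise, move one such factor to the right. The commutators have the same weight and fewer factors $\sV_0$. Then substitute $\sV_0w=-\frac12\sum_{j=1}^r\sV_j^2w-F(\cdot,w,\sqrt s\,Vw)$, and use the chain rule and a).
\end{proof}

\subsection{Proof of Propositions \ref{prU} and \ref{prL}}

Fix $\eps>0$ and $t<1$, and put $s=\min(\tau/2,\eta^\eps)$. On $[t,t+s]$, any bound of the form $C\eta^{-C}$ is also of the form $Cs^{-C}$, with constants depending on $\eps$.

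In the setting of Proposition \ref{prL}.ii, apply Lemma \ref{leInt} to $\tau^{-a}w$, with $\tau=1-t$ frozen. The nonlinearity is $\sqrt s\,\mathsf b\cdot z+s\,\mathsf c\,y+s\tau^{-a}F$, which satisfies a) and b).

For Proposition \ref{prU}, let $\chi$ be the mollification of $u^\eta(t+s,\cdot)$ at scale $\sqrt s$. Since $u^\eta$ is uniformly Lipschitz in $x$ and $f$ is bounded, $|u^\eta-\chi|\le C\sqrt s$ on $[t,t+s]\times\R^d$. Moreover, $|\partial^\alpha\chi|\le Cs^{(1-|\alpha|)/2}$ for $|\alpha|\ge1$. Apply Lemma \ref{leInt} to $(u^\eta-\chi)/\sqrt s$, with the nonlinearity
\[
\sqrt s\,\big[L\chi+f(\cdot,\chi+\sqrt s\,y,V\chi+z)\big].
\]

Let $\phi=w$ in the first case, and $\phi=u$, $a=1/2$ in the second. In both cases $\phi$ satisfies (S2), and we have shown that
\begin{equation}\label{lossy}
|V^\beta\phi^\eta|\le C_\eps\,\tau^a\min(\tau/2,\eta^\eps)^{-\|\beta\|/2},\qquad\beta\ne\emptyset .
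\end{equation}
This is the desired bound when $\eta\ge\eta_0:=(\tau/2)^{1/\eps}$.

For smaller $\eta$, fix $\beta$ and consider $\phi^{\eta_1}-\phi^{\eta_2}$ with $\eta_1/2\le\eta_2\le\eta_1\le\eta_0$. On $[t,t+\tau/2]\times\R^d$, this difference is at most $C\eta_1^{\theta-C'\eps}$ by (S2). By \eqref{lossy}, its derivatives along words of length at most $|\beta|+1$ are at most $C_\eps\eta_1^{-C'\eps}$. Here $C'$ does not depend on $\eps$. For $\eps$ small, \eqref{landau} gives
\[
\tau^{\|\beta\|/2}\,|V^\beta(\phi^{\eta_1}-\phi^{\eta_2})|\le C_\eps\,\eta_1^{c\theta/2},\qquad c=2^{-|\beta|}.
\]
Summing over a dyadic chain from $\eta_0$ to $\eta$, we obtain $\tau^{\|\beta\|/2}|V^\beta(\phi^\eta-\phi^{\eta_0})|\le C_\eps(\tau/2)^{c\theta/(2\eps)}$. For $\eps$ small this is at most $C\tau^a$, which proves \eqref{ubound} and (S3).\qed

\section{Auxiliary results on the decreasing step discretisation}\label{appB}

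\subsection{Signatures}

Fix $N\ge1$. We work in the free associative algebra on $e_0,\dots,e_r$, modulo words of weight larger than $N$. The signature $S=\sum_\beta I^\beta e_\beta$ of a signal is multiplicative under concatenation, and $\log S$ lies in the Lie algebra generated by the letters (Chen's theorem). We write $S^\beta$ for its coefficients, and $\fd_\lambda$ for the automorphism that multiplies $e_\beta$ by $\lambda^{\|\beta\|}$.

Let $\fh_p$ be the span of the brackets with exactly $p$ letters different from $e_0$, and let $\fh=\bigoplus_{p\ge1}\fh_p$. The elements $(\mathrm{ad}\,e_0)^qe_j$, $2q+1\le N$, $1\le j\le r$, form a basis of $\fh_1$. The subalgebra they generate is stable under $\mathrm{ad}\,e_0$, so it equals $\fh$. Hence the brackets $[v_1,[v_2,\dots,v_p]]$ with $v_l\in\fh_1$ span $\fh_p$. We identify the group $H=\exp\fh$ with $\fh$ through the logarithm. The product is then polynomial, and Lebesgue measure is a bi-invariant Haar measure.

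\begin{Lemma}\label{leSig}
Consider a concatenation of independent signals of durations $h_l$, with $\sum_lh_l\le3\tau\le3$. Each of them is a rescaled cubature path, a Brownian path, or time running backwards without noise. Let $S$ be the signature, and let $\bar X$ be the endpoint of the corresponding solution of \eqref{fwd} in space-time, started at $\bar x$. If $\psi$ is smooth with bounded derivatives of order at least one, then for all $N\ge0$ and $q<\infty$,
\[
\Big\|\psi(\bar X)-\sum_{\|\beta\|\le N}V^\beta\psi(\bar x)S^\beta\Big\|_{L^2}\le C\tau^{(N+1)/2},\qquad\|S^\beta\|_{L^q}\le C\tau^{\|\beta\|/2}.
\]
\end{Lemma}

\begin{proof}
For a single piece, these are the usual Taylor estimates, see \eqref{taylor} and \cite{LV}. Let $R_l(\psi,N)$ be the error after $l$ pieces, and let $I_l^\beta$ be the iterated integrals of piece $l$. By multiplicativity,
\[
R_l(\psi,N)=R_{l-1}(\psi,N)+\sum_{1\le\|\beta\|\le N}R_{l-1}(V^\beta\psi,N-\|\beta\|)\,I_l^\beta+O_{L^2}\big(h_l^{(N+1)/2}\big).
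\]
We argue by induction on $N\ge1$. The terms of weight one are martingale increments with $L^2$ norm $O(\sqrt{h_l}\,\tau^{N/2})$. The other terms are $O(h_l\tau^{(N-1)/2})$. Summing gives the bound. For $N=0$, the increments of $\psi$ are martingale increments of size $\sqrt{h_l}$ up to $O(h_l)$. The bound on $S^\beta$ follows by the same induction, using Burkholder's inequality.
\end{proof}

In the next two subsections we normalise $\tau=1$, so that $\tau_l=(l/k)^\gamma$, and we put $\Delta_l=\tau_l-\tau_{l-1}$. Let $S_l$ be the signature of step $l$, and let $\by_l=e^{-\tau_le_0}S_le^{\tau_{l-1}e_0}\in H$. The signature of the whole cubature path is $e^{e_0}\by$, where
\[
\by=\by_k\by_{k-1}\cdots\by_1
\]
has independent factors. If step $l$ uses the path $\omega$, the $\fh_1$-component of $\by_l$ is
\[
\sqrt{\Delta_l}\,\sum_j\int_0^1\exp\big(-(\tau_l-s\Delta_l)\,\mathrm{ad}\,e_0\big)e_j\,\ud\omega^j(s).
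\]
We identify $\zeta\in\fh_1^*$ with the $\R^r$-valued polynomial $\zeta(s)=(\zeta(e^{-s\,\mathrm{ad}\,e_0}e_j))_j$. The value of $\zeta$ on this component is
\[
\phi_\omega(l)=\sqrt{\Delta_l}\int_0^1\zeta(\tau_l-s\Delta_l)\cdot\ud\omega(s).
\]

\subsection{The first layer}

The following lemma is an instance of van der Corput's differencing method. It is the only place where $\gamma^*$ arises.

\begin{Lemma}\label{leAb}
Let $B<\gamma^*$, and let $\delta=k^{-\eps'}$ with $0<N\eps'\le1/20$. Let $I\subset[k/2,k]$ consist of $\lfloor\delta k\rfloor$ consecutive integers. For $k$ large,
\begin{equation}\label{cov}
\sum_{l\in I}\E\,\phi_\omega(l)^2\ge c\,\delta^{3N}|\zeta|^2\qquad\text{for all }\zeta,
\end{equation}
and
\begin{equation}\label{sin}
\sum_{l\in I}\E\sin^2\phi_\omega(l)\ge1\qquad\text{if }\delta^{-2N}\le|\zeta|\le k^B .
\end{equation}
\end{Lemma}

\begin{proof}
The values of $\omega(1)$ span $\R^r$. We can therefore fix a path $\omega$ of the formula for which the scalar polynomial $\zeta(\cdot)\cdot\omega(1)=\sum_qb_qs^q$ has norm at least $c|\zeta|$. Write $\phi=\phi_\omega$, and let $l$ be real. Then $\phi(l)=k^{-1/2}\Psi(l/k,1/k)$, where $\Psi$ is smooth on $[1/2,1]\times[0,1/4]$, linear in $\zeta$, and
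\[
\Psi(x,0)=\sqrt\gamma\,\sum_qb_q\,x^{((2q+1)\gamma-1)/2}.
\]
Any integer among these exponents is at least $\gamma^*-1/2$.

Fix an integer $0\le\nu\le\gamma^*-1/2$. Then $\partial_x^\nu\Psi(x,0)$ is a combination of at most $N$ distinct powers, with coefficients of norm at least $c|\zeta|$. The Wronskian of distinct powers does not vanish on $[1/2,1]$. So at every point, some derivative of $\partial_x^\nu\Psi(\cdot,0)$ of order less than $N$ is at least $c|\zeta|$ in modulus. By Taylor's formula, $|\partial_x^\nu\Psi(\cdot,0)|$ exceeds $c\delta^N|\zeta|$ somewhere in any interval of length $\delta/2$. By Lipschitz continuity, it exceeds half that value on a subinterval of length $c\delta^N$.

Write $|\zeta|=k^{1/2+\alpha}$. Since $1/k=o(\delta^N)$, the convex hull of $I$ contains an interval $I'$ of length $c\delta^Nk$ on which
\begin{equation}\label{deriv}
c\,\delta^Nk^{\alpha-\nu}\le|\phi^{(\nu)}|\le Ck^{\alpha-\nu}.
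\end{equation}
The case $\nu=0$ gives \eqref{cov}.

For \eqref{sin}, fix $0<\eps_0<\min(1/20,\gamma^*-B)$, and let $\nu\ge0$ be the least integer with $\alpha-\nu\le-\eps_0$. It is bounded independently of $k$. It is also at most $\gamma^*-1/2$, which is an integer when finite. If $\nu=0$, then $|\phi|\le1$ on $I'$, and $\sum_{l\in I}\sin^2\phi(l)\ge c\delta^{3N}|\zeta|^2\ge c\delta^{-N}$, which tends to infinity.

If $\nu\ge1$, then $\nu-\alpha<1+\eps_0$. The integer $D=\lceil k^{\nu-\alpha-1/4}\rceil$ is $O(k^{4/5})$, much less than the length of $I'$. Also $k^{-1/4}\le Dk^{\alpha-\nu}=o(1)$. Let $\tilde\phi$ be obtained from $\phi$ by one forward difference of step $D$ and $\nu-1$ forward differences of step $1$. By \eqref{deriv} and the mean value theorem,
\[
c\,\delta^Nk^{-1/4}\le|\tilde\phi(l)|\le1
\]
for at least $c\delta^Nk$ integers $l$ whose shifts used in $\tilde\phi(l)$ all lie in $I'$. Since $|\sin(x\pm y)|\le|\sin x|+|\sin y|$, we get $\sum_{l\in I}\sin^2\phi(l)\ge c\delta^{3N}k^{1/2}$. This also tends to infinity.
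\end{proof}

\subsection{Decay of the characteristic function}

We pass to the higher layers through spectral gaps in unitary representations. Breuillard \cite{Bre} used this idea for identically distributed steps on the Heisenberg group. For other approaches, and for walks with a drift, see \cite{DH,BB}. The removal of a small phase by Taylor expansion in step 2 below is similar to a device in \cite{Ber}.

\begin{Lemma}\label{leFou}
Let $0<\eps<1$, $B<\gamma^*$ and $A>0$. For $\xi\in\fh^*$ with $k^\eps\le|\xi|\le k^B$, we have $|\E e^{i\xi(\by)}|\le Ck^{-A}$.
\end{Lemma}

\begin{proof}
We may assume that $k$ is large. Let $\xi_p$ be the restriction of $\xi$ to $\fh_p$, and put $\eps_p=\eps(10N^2)^{-p}$. Let $p$ be the largest index with $|\xi_p|\ge k^{\eps_p}$, and set $\delta=k^{-4\eps_{p+1}}$ and $R=\lceil\log^2k\rceil$. Group the first factors of $\by$ into $R$ consecutive blocks of $\lfloor\delta k\rfloor$ factors each, so that
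\[
\by=\by^{(1)}\cdots\by^{(R)}\,\mathbf b .
\]
All indices in the blocks lie in $[k/2,k]$. By Lemma \ref{leSig}, each $\by^{(j)}$ is $O(\sqrt\delta)$ in every $L^q$, and $\mathbf b$ has bounded moments. All partial products are also bounded deterministically by $k^C$.

Let $\bar H$ be the quotient of $H$ by the layers above $p$. The subgroup $\fh_p$ is central in $\bar H$. Let $\mathcal H$ be the Hilbert space of functions $F$ on $\bar H$ such that $F(yz)=e^{i\xi_p(z)}F(y)$ for $z\in\fh_p$, and $|F|\in L^2(\bar H/\fh_p)$. Right translations define a unitary representation $\pi$ on $\mathcal H$, in which $z\in\fh_p$ acts as the scalar $e^{i\xi_p(z)}$.

\emph{1. Each block satisfies $\|\E\,\pi(\by^{(j)})\|\le1-c$.} Let $\bz_1,\dots,\bz_p$ be independent copies of $y^{-1}y'$, where $y$ and $y'$ are independent copies of the block. For a unit vector $F$,
\[
\|\E\,\pi(y)F\|^2=1-\tfrac12\,\E\|\pi(\bz_1)F-F\|^2 .
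\]
Let $v_l$ be the $\fh_1$-component of $\bz_l$, and let $\Xi(v_1,\dots,v_p)=\xi_p([v_1,[v_2,\dots,v_p]])$. The iterated group commutator of $\bz_1,\dots,\bz_p$ is a word of bounded length in these elements and their inverses, and it acts as the scalar $e^{i\Xi}$. By the triangle inequality,
\[
\E\big|e^{i\Xi(v_1,\dots,v_p)}-1\big|^2\le C\,\E\|\pi(\bz_1)F-F\|^2 .
\]
It suffices to bound the left side from below.

For any $\zeta\in\fh_1^*$, the variable $\zeta(v_1)$ is a sum of independent centred terms. Each takes finitely many values, with probabilities bounded below. Hence $\E\zeta(v_1)^4\le C(\E\zeta(v_1)^2)^2$. Also $\E|v_1|^2\le C\delta$. By \eqref{cov} and the Paley--Zygmund inequality, with probability at least $c$ we have both $|v_1|\le1$ and $|\zeta(v_1)|\ge c\delta^{3N/2}|\zeta|$.

The norm of $\Xi$ is comparable to $|\xi_p|$. We apply the preceding fact successively to $v_1,\dots,v_{p-1}$, each time with $\zeta$ the largest coordinate functional of the current multilinear form. With probability at least $c$, the functional $\zeta=\Xi(v_1,\dots,v_{p-1},\cdot)$ then satisfies
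\[
\delta^{-2N}\le c\,\delta^{3N(p-1)/2}k^{\eps_p}\le|\zeta|\le Ck^B .
\]
On this event, symmetry of the formula and \eqref{sin}, with a slightly larger $B$, give
\[
\E\big[e^{i\zeta(v_p)}\,\big|\,\zeta\big]=\prod_l\big(\E\cos\phi_\omega(l)\big)^2\le\prod_l\big(1-\E\sin^2\phi_\omega(l)\big)\le e^{-1}.
\]
This proves the claim.

\emph{2. The layers above $p$.} Write $\xi=\xi_{\le p}+\xi_{>p}$ and $\Theta=\xi_{>p}(\by)-\xi_{>p}(\mathbf b)$. Then $\Theta$ is a polynomial of degree at most $N$ in the blocks, without constant term, whose coefficients are polynomials in $\mathbf b$. For every integer $q$,
\[
\|\Theta\|_{L^q}\le CR^Nk^{\eps_{p+1}}\sqrt\delta=CR^Nk^{-\eps_{p+1}}.
\]
For $q$ large, we may replace $e^{i\Theta}$ by its Taylor polynomial of degree $q-1$, at a cost $O(k^{-A})$. Expanding it produces at most $k^C$ monomials. Each is bounded by $k^C$ and involves $\mathbf b$ and at most $qN$ blocks. We condition on these variables. It remains to show that the conditional mean of $\chi(\by)=e^{i\xi_{\le p}(\by)}$ decays faster than any power of $k$.

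\emph{3. Conclusion.} Multiply $\chi$ by a smooth cut-off on $\bar H/\fh_p$ that equals one on a ball of radius $k^C$, with $C$ large. This gives $F\in\mathcal H$ with $\|F\|\le k^C$. The conditional mean is the value at the identity of
\[
\tilde F=T_1\cdots T_R\,\pi(\mathbf b)F,
\]
where $T_j$ is unitary for the conditioned blocks and equals $\E\,\pi(\by^{(j)})$ for the others. By step 1, $\|\tilde F\|\le k^C(1-c)^{R-qN}$. Moreover, $|\tilde F|$ is Lipschitz with constant $k^C$ on the unit ball. Its value at the identity is therefore at most $k^C\|\tilde F\|^c\le k^Ce^{-c'\log^2k}$.
\end{proof}

\subsection{Proof of Proposition \ref{prS}}

We may assume that $|g|_{\Lip}\le1$ and $\eps<\min(1,B)$. We may also assume that $k$ is large, since $\|\Pi_\rho g\|_\infty\le C\sqrt\tau$.

\emph{1. Reduction.} It suffices to find $M$, depending only on $B$ and $\eps$, such that for every $N$,
\begin{equation}\label{red}
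\|Q^{\tau,k}\Pi_\rho g\|_\infty\le C\big(\sqrt\tau\,k^{-B}+\tau^{(N+1)/2}\big).
\end{equation}
Indeed, choose $0<\eps_1\le\eps/(2\gamma)$ with $B'=B/(1-\eps_1)<\gamma^*$. Put $k'=\lceil k^{1-\eps_1}\rceil$ and $\tau'=\tau(k'/k)^\gamma$. Then $Q^{\tau,k}$ is $Q^{\tau',k'}$ followed by a Markov operator, and $M\rho^2\le\tau'(k')^{-\eps/2}$. Apply \eqref{red} to $(\tau',k')$ with parameters $(B',\eps/2)$. Since $\tau'\le C\tau k^{-\gamma\eps_1}$, the proposition follows for $N$ large.

\emph{2. Transfer to the group.} Fix $x$ and let $\bar x=(1-\tau,x)$. The quantity $Q^{\tau,k}K_\lambda g(x)$ is the mean of $g$ at the endpoint of the following signal: the cubature path, then a Brownian path of duration $\lambda$, then time running backwards for a duration $\lambda$. Its signature is $\fd_{\sqrt\tau}(e^{e_0}\,\by\,\fd_{\sqrt{\lambda/\tau}}\bz)$. Here $\bz=S(W)e^{-e_0}\in H$ is independent of $\by$, and $S(W)$ is the Brownian signature on $[0,1]$. For $y\in H$, define
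\[
G(y)=\tau^{-1/2}\Big[g\Big(x+\sum_{1\le\|\beta\|\le N}\tau^{\|\beta\|/2}(V^\beta\mathrm{id})(\bar x)\,(e^{e_0}y)^\beta\Big)-g(x)\Big],
\]
where $\mathrm{id}(t,x)=x$. Then $|G|+|\nabla G|\le C(1+|y|)^N$. Put $s=\rho^2/\tau\le k^{-\eps}/M$ and
\[
F(y)=\sum_{l=0}^M(-1)^l\binom Ml\,\E\,G\big(y\,\fd_{\sqrt{ls}}\bz\big).
\]
By Lemma \ref{leSig}, $Q^{\tau,k}\Pi_\rho g(x)=\sqrt\tau\,\E F(\by)+O(\tau^{(N+1)/2})$. The function $F$ and its gradient have polynomial growth, uniformly. We must prove that $\E F(\by)=O(k^{-B})$.

\emph{3. Replacing the law of $\by$ by a smooth density.} Let $\varphi$ be a Schwartz function on $\fh$ whose Fourier transform equals one for $|\xi|\le1/2$ and vanishes for $|\xi|\ge1$. Let $\varrho_\Lambda$ be the Euclidean convolution of the law of $\by$ with $\Lambda^{\dim\fh}\varphi(\Lambda\,\cdot)$. Since $\by$ has bounded moments,
\begin{equation}\label{dens}
\int(1+|y|)^q\,|\partial^\alpha\varrho_\Lambda(y)|\,\ud y\le C\Lambda^{|\alpha|},\qquad\Lambda\ge1 .
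\end{equation}
The gradient bound on $F$ gives $\E F(\by)=\int F\varrho_{k^B}+O(k^{-B})$.

Let $\varrho=\varrho_{2k^{\eps/4}}$. The Fourier transform of $\varrho_{k^B}-\varrho$ is supported in $k^{\eps/4}\le|\xi|\le k^B$. By Lemma \ref{leFou}, $\|\varrho_{k^B}-\varrho\|_\infty$ decays faster than any power of $k$. By \eqref{dens} and the Cauchy--Schwarz inequality, so does every polynomially weighted $L^1$ norm of this difference. Hence $\E F(\by)=\int F\varrho+O(k^{-B})$.

\emph{4. Cancellation.} By invariance of Haar measure,
\[
\int F\varrho=\sum_{l=0}^M(-1)^l\binom Ml\,\Gamma(\sqrt{ls}),\qquad\Gamma(\lambda)=\E\int G(y)\,\varrho\big(y\,\fd_\lambda\bz^{-1}\big)\,\ud y .
\]
The function $\Gamma$ is smooth. It is even, because $\fd_{-1}\bz$ and $\bz$ have the same law. The map $(y,\lambda,\bz)\mapsto y\,\fd_\lambda\bz^{-1}$ is polynomial and $\bz$ has moments of all orders, so \eqref{dens} gives $|\Gamma^{(2M)}|\le Ck^{M\eps/2}$ on $[0,1]$.

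The Taylor polynomial of $\Gamma$ of degree $2M-1$, evaluated at $\sqrt{ls}$, is a polynomial in $l$ of degree less than $M$. The alternating sum annihilates it. Therefore
\[
\Big|\int F\varrho\Big|\le Cs^Mk^{M\eps/2}\le Ck^{-M\eps/2}.
\]
Any $M\ge2B/\eps$ gives \eqref{red}.\qed

\begin{thebibliography}{99}

\bibitem{BB} T.~B\'enard and E.~Breuillard, Local limit theorems for random walks on nilpotent Lie groups, arXiv:2304.14551.

\bibitem{Ber} R.~Berkowitz, A local limit theorem for cliques in $G(n,p)$, preprint, 2018.

\bibitem{BT} B.~Bouchard and N.~Touzi, Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations, \emph{Stochastic Process. Appl.} 111 (2004), 175--206.

\bibitem{Bre} E.~Breuillard, Local limit theorems and equidistribution of random walks on the Heisenberg group, \emph{Geom. Funct. Anal.} 15 (2005), 35--82.

\bibitem{BGGL} P.~Briand, C.~Geiss, S.~Geiss and C.~Labart, Donsker-type theorem for BSDEs: rate of convergence, \emph{Bernoulli} 27 (2021), 899--929.

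\bibitem{CGT} J.-F.~Chassagneux and C.~A.~Garcia Trillos, Cubature method to solve BSDEs: error expansion and complexity control, \emph{Math. Comp.} 89 (2020), 1895--1932; arXiv:1702.00999.

\bibitem{CD} D.~Crisan and F.~Delarue, Sharp derivative bounds for solutions of degenerate semi-linear partial differential equations, \emph{J. Funct. Anal.} 263 (2012), 3024--3101.

\bibitem{CLL} D.~Crisan, C.~Litterer and T.~Lyons, Kusuoka--Stroock gradient bounds for the solution of the filtering equation, \emph{J. Funct. Anal.} 268 (2015); arXiv:1311.0480.

\bibitem{CM12} D.~Crisan and K.~Manolarakis, Solving backward stochastic differential equations using the cubature method: application to nonlinear pricing, \emph{SIAM J. Financial Math.} 3 (2012), 534--571.

\bibitem{CM14} D.~Crisan and K.~Manolarakis, Second order discretization of backward SDEs and simulation with the cubature method, \emph{Ann. Appl. Probab.} 24 (2014), 652--678.

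\bibitem{DH} P.~Diaconis and R.~Hough, Random walk on unipotent matrix groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021), 587--625.

\bibitem{DoH} D.~Dolgopyat and Y.~Hafouta, Edgeworth expansions for independent bounded integer valued random variables, arXiv:2011.14852.

\bibitem{GL} E.~Gobet and C.~Labart, Error expansion for the discretization of backward stochastic differential equations, \emph{Stochastic Process. Appl.} 117 (2007), 803--829.

\bibitem{K03} S.~Kusuoka, Malliavin calculus revisited, \emph{J. Math. Sci. Univ. Tokyo} 10 (2003), 261--277.

\bibitem{K04} S.~Kusuoka, Approximation of expectation of diffusion processes based on Lie algebra and Malliavin calculus, \emph{Adv. Math. Econ.} 6 (2004), 69--83.

\bibitem{LV} T.~Lyons and N.~Victoir, Cubature on Wiener space, \emph{Proc. R. Soc. Lond. A} 460 (2004), 169--198.

\bibitem{RS} L.~P.~Rothschild and E.~M.~Stein, Hypoelliptic differential operators and nilpotent groups, \emph{Acta Math.} 137 (1976), 247--320.

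\bibitem{Sim} L.~Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.

\bibitem{TT} D.~Talay and L.~Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.

\bibitem{Tan} A.~Tanaka, Third-moment cancellation and predictable representation in finite-state BSDE approximation, arXiv:2610.20880.

\bibitem{XZ} Y.~Xu and W.~Zhao, Richardson extrapolation of the Euler scheme for backward stochastic differential equations, \emph{Numer. Math. Theory Methods Appl.} 17 (2024), 463--493.

\bibitem{Zh} J.~Zhang, A numerical scheme for BSDEs, \emph{Ann. Appl. Probab.} 14 (2004), 459--488.

\end{thebibliography}

\end{document}
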